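\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\nat}{\mathbb N}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\bin}{{\bf Bin}}
\newcommand{\sG}{\mathscr G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\av}{av}

\title{Base packing and covering in random graphs and hypergraphs\\ for every matroidal family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

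\begin{abstract}
We consider an arbitrary matroid on the edges of complete $r$-uniform hypergraphs in which independence depends only on the isomorphism type. Spanning trees, minimally rigid graphs and simplicial hypertrees over any field are the bases of such matroids. Apart from trivial cases, the rank on $n$ vertices is $R\sim D\binom nj$ for some integers $D\ge1$ and $1\le j<r$. We prove that, with high probability, at every step $m$ of the random hypergraph process the maximum number of disjoint bases is $\min\{\floor{\delta/D},\floor{m/R}\}$, where $\delta$ is the minimum degree of a $j$-set. We locate the transition between the two terms, which depends only on $r$ and $j$. For all $m$ and all $k$ above a constant, we also determine exactly how many edges can be covered by $k$ independent sets. The graphic case of the packing formula is a theorem of Gao, P\'erez-Gim\'enez and Sato. In that case our covering result gives the exact arboricity at every step beyond a constant average degree.
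\end{abstract}

\section{Introduction}

\paragraph{Packing and covering with bases:}
How many edge-disjoint spanning trees does a graph contain, and how many forests are needed to cover it? Gao, P\'erez-Gim\'enez and Sato~\cite{GPS} showed that for a random graph the first question has the simplest possible answer. Asymptotically almost surely (a.a.s.), at every step of the random graph process on $n$ vertices, the number of trees is $\min\{\delta,\floor{m/(n-1)}\}$, where $\delta$ is the minimum degree and $m$ is the number of edges. They also showed that the arboricity is $\ceil{m/(n-1)}$ or one more when $m/n\to\infty$, and they decided between these values for most $m$.

Their proof rests on the theorems of Tutte and Nash-Williams, which describe all obstructions in terms of vertex partitions. Both questions make sense for many other matroids on graphs and hypergraphs, where no such description is known. We show that the same answer holds for all of these matroids, and that it follows from symmetry alone.

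\paragraph{Matroidal families:}
Fix $r\ge2$, and call the $r$-subsets of $\nat$ \emph{edges}. A \emph{matroidal family} is a finitary matroid on the set of all edges that is invariant under the permutations of $\nat$. In other words, it declares certain finite $r$-uniform hypergraphs independent, in a way that respects isomorphism and the matroid axioms. These objects were studied by Sim\~oes-Pereira~\cite{SP}, Kalai~\cite{KalaiSym} and Garamv\"olgyi~\cite{Gar}. Write $R=R(n)$ for the rank of the complete hypergraph on $[n]$. A \emph{base} will always mean an independent set of $R$ edges on $[n]$. Here are some examples.
\begin{itemize}
\item In the graphic matroid the bases are the spanning trees, and $R=n-1$.
\item In the generic rigidity matroid of $\mathbb R^t$ the bases are the minimally rigid graphs, and $R=tn-\binom{t+1}2$.
\item In the simplicial matroid over a field, the edges are $(r-1)$-dimensional simplices, and a set of them is independent if their boundaries are linearly independent. The bases are the hypertrees of Kalai~\cite{Kalai83}, and $R=\binom{n-1}{r-1}$.
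\item For $1\le j<r$, a set is independent in the \emph{$j$-transversal family} if its edges can be matched to distinct $j$-sets contained in them. By Hall's theorem $R=\binom nj$ for large $n$. When $j=1$, covering by $k$ independent sets is the load-balancing problem with $r$ choices and maximum load $k$.
\item The polynomials $\sum_{a=1}^t\prod_{v\in\tau}x_{a,v}$, one for each edge $\tau$, define an algebraic matroid. It governs the completion of the off-diagonal part of a generic symmetric tensor of rank $t$.
\end{itemize}

\paragraph{Bases in random graphs and hypergraphs:}
The appearance of a single base has been studied separately for each of several families. For the graphic matroid it is the hitting time of connectivity~\cite{BT}. For simplicial matroids the threshold was found by Linial and Meshulam~\cite{LM} and Meshulam and Wallach~\cite{MW}. Hitting-time results followed~\cite{KP}, eventually even for integer coefficients~\cite{LP,NP}. For rigidity the hitting time was determined by Lew, Nevo, Peled and Raz~\cite{LNPR}.

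Less is known about many bases. The results of~\cite{GPS} extended earlier work on spanning trees by Palmer and Spencer~\cite{PS} and by Catlin, Chen and Palmer~\cite{CCP}. Karger's sampling theorem~\cite{Karger} applies to every matroid. It gives the packing number up to a factor $1+o(1)$, provided that this number is much larger than $\log R$.

\paragraph{Outline of our contribution:}
We determine the packing number exactly, for every non-trivial matroidal family and at every step of the random process (see \textbf{Theorem~\ref{thm:main}}). The bases may even be taken from different families. The case of one base is a universal hitting-time theorem, which contains those for connectivity, rigidity and homology over a field. We find the point at which the number of edges replaces the minimum degree as the binding constraint (see \textbf{Theorem~\ref{thm:cases}}). Finally, we compute the rank of the union of $k$ families for all large $k$ (see \textbf{Theorem~\ref{thm:rank}}), and deduce the exact covering number (see \textbf{Corollary~\ref{cor:cover}}).

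The main difficulty is that we cannot list the closed sets of the matroid, and a direct union bound over them is too wasteful at these densities. We split the complement of a closed set into two parts. One consists of the stars of well-scattered $j$-sets. There the matroid is determined by symmetry, and we can use the actual degrees. The other lies in the stars of smaller sets, and can be encoded cheaply by edges of the random hypergraph itself.

\paragraph{Related work:}
The idea of analysing a nearly complete closure through its few exceptional vertices or faces appears in~\cite{LP,NP,LNPR}. Encoding a closed set by a base taken from the sample is standard in random sampling; see~\cite{CS,Karger}. For graphs, the content of Lemma~\ref{lem:structure} is known~\cite{Gar}, and rank functions of symmetric matroids were studied in~\cite{KalaiSym}. Frieze and Johansson~\cite{FJ} studied the union of $k$ graphic matroids on sparse random graphs for fixed $k$. The corresponding orientability thresholds are due to~\cite{CSW,FR}, and nearly perfect and perfect load balancing were studied in~\cite{SEK,CRS}. Packings of rigid subgraphs in highly connected graphs were found in~\cite{GJKV}. Our families are fixed as $n\to\infty$, so we say nothing about rigidity in growing dimension, for which see~\cite{PP}.

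\section{Main results}\label{sec:results}

A matroidal family $M$ is \emph{non-trivial} if some finite set is dependent and $R(n)$ is unbounded. We show in Section~\ref{sec:tools} that there are then integers $1\le j<r$ and $D\ge1$ such that
\[
R=(D+o(1))\binom nj .
\]
We call $j$ the \emph{level} of $M$ and $D$ its \emph{dimension}. The $j$-subsets of $[n]$ are called \emph{cells}. We write
\[
E=\binom{[n]}r,\qquad N=\binom nj,\qquad q=\binom rj .
\]
Hypergraphs are identified with subsets of $E$. The \emph{degree} of a cell in $G$ is the number of edges of $G$ containing it, and $\delta(G)$ is the least degree of a cell. Let $T_M(G)$ be the maximum number of disjoint bases in $G$, and let $A_M(G)$ be the minimum number of independent sets that cover $G$.

Order $E$ uniformly at random, and let $G_m$ consist of the first $m$ edges. In each result below, a single event of probability $1-o(1)$ covers all the indicated values of $m$.

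Fix a finite collection $\cM$ of non-trivial families, all with the same $r$ and the same level $j$. A \emph{list} is a sequence $M_1,\ldots,M_k$ of members of $\cM$, where $k\ge1$ and repetitions are allowed. We denote their dimensions and ranks by $D_i$ and $R_i$, and put
\[
\ell=D_1+\cdots+D_k,\qquad \cR=R_1+\cdots+R_k .
\]

\begin{thm}\label{thm:main}
A.a.s.\ the following holds for every $0\le m\le|E|$ and every list. The hypergraph $G_m$ contains disjoint sets $B_1,\ldots,B_k$, with $B_i$ a base of $M_i$, if and only if $\delta(G_m)\ge\ell$ and $m\ge\cR$. In particular, for every non-trivial family $M$, a.a.s.
\[
T_M(G_m)=\min\left\{\left\lfloor\frac{\delta(G_m)}D\right\rfloor,\left\lfloor\frac mR\right\rfloor\right\}\qquad\text{for all }m .
\]
\end{thm}

\begin{thm}\label{thm:cases}
Let $M$ be a non-trivial family, let $\eps>0$ be a constant, and put
\[
m^*=\frac{N\log N}{q-1-\log q}.
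\]
Then a.a.s.
\begin{itemize}
\item[(i)] for all $m\le(1-\eps)m^*$ we have $T_M(G_m)=\floor{\delta(G_m)/D}$;
\item[(ii)] for all $m\ge(1+\eps)m^*$ we have $\delta(G_m)\ge D\ceil{m/R}$ and $T_M(G_m)=\floor{m/R}$.
\end{itemize}
\end{thm}

\paragraph{Remark:}
For graphs $m^*=n\log n/(1-\log2)$ for every family, which is the threshold found in~\cite{GPS} for spanning trees. In the range (ii), $G_m$ decomposes into bases whenever $R$ divides $m$. Thus random graphs decompose into minimally rigid spanning subgraphs, and random complexes into hypertrees, already at logarithmic degree.

\medskip
For a set $Z$ of cells, let $e_G(Z)$ be the number of edges of $G$ that contain a member of $Z$. Define
\[
\Delta_\ell(G)=\max\big\{\ell|Z|-e_G(Z):\ |Z|\le N/(4q)\big\}.
\]
This measures the shortage of edges around cells of small degree. Its definition involves no matroid.

\begin{thm}\label{thm:rank}
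There is a constant $k_0=k_0(\cM)$ such that a.a.s.\ the following holds for every $0\le m\le|E|$ and every list with $k\ge k_0$. The maximum of $|I_1\cup\cdots\cup I_k|$, over all sets $I_i\subseteq G_m$ with $I_i$ independent in $M_i$, equals
\[
\min\{m,\ \cR-\Delta_\ell(G_m)\}.
\]
\end{thm}

\begin{cor}\label{cor:cover}
For every non-trivial family $M$ there is a constant $C$ such that a.a.s., for all $m\ge CR$ and with $k=\ceil{m/R}$,
\[
A_M(G_m)=\begin{cases}k&\text{if }m+\Delta_{kD}(G_m)\le kR,\\ k+1&\text{otherwise.}\end{cases}
\]
The first case occurs whenever $\delta(G_m)\ge kD$, and hence throughout the range of Theorem~\ref{thm:cases}(ii).
\end{cor}

\paragraph{Remark:}
For the graphic family this gives the arboricity for all $m\ge Cn$, including the values left undecided in~\cite{GPS}. For the $1$-transversal family it gives the optimal maximum load. We make no claim about Theorem~\ref{thm:rank} for $k<k_0$, or about the covering number for $m<CR$.

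\medskip
Section~\ref{sec:tools} develops the structure of matroidal families and proves our main deterministic statement, Proposition~\ref{prop:main}. Section~\ref{sec:random} verifies its hypotheses for random hypergraphs. The three theorems are proved in Sections~\ref{sec:main}, \ref{sec:cases} and~\ref{sec:rank}.

\section{Deterministic tools}\label{sec:tools}

Throughout, $n$ is sufficiently large, and implicit constants may depend on the families. We use two classical results.

\begin{thm}[Matroid union; see {\cite[Chapter 42]{Schrijver}}]\label{thm:union}
Given matroids on a finite set $G$ with rank functions $\rk_1,\ldots,\rk_k$, the largest size of a union of $k$ independent sets, one from each matroid, is the minimum over $H\subseteq G$ of
\[
f(H)=|G\setminus H|+\sum_{i=1}^k\rk_i(H).
\]
\end{thm}

\begin{thm}[Kruskal--Katona; see {\cite[Problem 13.31]{Lovasz}}]\label{thm:kk}
Given $v$ sets of size $j$, at most $(j!\,v)^{r/j}/r!$ sets of size $r$ have all their $j$-subsets among them.
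\end{thm}

For the rest of this section, fix a non-trivial family $M$ with rank function $\rk$. A \emph{sunflower at} a set $\sigma$ is a set of edges that contain $\sigma$ and are pairwise disjoint outside $\sigma$. A $t$-sunflower is one with $t$ edges.

\begin{lem}\label{lem:structure}
There are integers $1\le j<r$, $D\ge1$ and $s\ge Dr$ such that the following hold for every $j$-set $\sigma$ and every finite vertex set $S$ with $|S|\ge s$.
\begin{itemize}
\item[(i)] If no edge of $X$ contains $\sigma$, and $J$ is a sunflower at $\sigma$ with $|J|\le D$, then $\rk(X\cup J)=\rk(X)+|J|$.
\item[(ii)] Every edge $\tau$ is spanned by those edges in $\tau\cup S$ that have at most $j$ vertices outside $S$.
\item[(iii)] Suppose that $\sigma\cap S=\emptyset$, and let $J$ be a $D$-sunflower at $\sigma$ inside $\sigma\cup S$. Then every edge in $\sigma\cup S$ is spanned by $J$ together with the edges in $\sigma\cup S$ that do not contain $\sigma$.
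\end{itemize}
\end{lem}

\begin{proof}
Call $i$ \emph{redundant} if an edge $\tau$ is spanned by the edges not containing a given $i$-subset $\alpha$ of $\tau$. By symmetry this does not depend on $\tau$ or $\alpha$. Since $M$ is non-trivial, $r$ is redundant and $0$ is not. Let $j+1$ be the least redundant integer.

For $|\alpha|=j+1$, finitely many edges suffice to span $\tau$. By symmetry they can be found inside any vertex set of size at least $s$ that contains $\tau$, for a suitable $s$. If $|\tau\setminus S|>j$, choose $\alpha\subseteq\tau\setminus S$. Then $\tau$ is spanned by edges in $\tau\cup S$ with fewer vertices outside $S$, and (ii) follows by induction. Since $R$ is unbounded, (ii) forces $j\ge1$.

Let $M'$ be obtained by contracting all edges that do not contain $\sigma$. It has no loops, because $j$ is not redundant. If $S$ is disjoint from $\sigma$, then by (ii) the edges in $\sigma\cup S$ span $M'$. So $M'$ has finite rank. Let $D\ge1$ be the largest size of a sunflower at $\sigma$ that is independent in $M'$. All sunflowers of a given size are isomorphic, so (i) follows by submodularity.

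Let $J$ be a $D$-sunflower at $\sigma$, and take an $s$-set $S'$ disjoint from its edges. Every element of $M'$ inside $\sigma\cup S'$ extends $J$ to a larger sunflower, and is therefore spanned by $J$ in $M'$. Hence $J$ spans $M'$. So each edge $\tau\supseteq\sigma$ is spanned by $J$ and finitely many edges not containing $\sigma$. There are finitely many triples $(\sigma,J,\tau)$ up to isomorphism, so (iii) holds after enlarging $s$.
\end{proof}

We now use $j$, $D$ and $s$ as in Lemma~\ref{lem:structure}. The next lemma shows that $j$ and $D$ are the level and the dimension. Each cell lies in $n'=\binom{n-j}{r-j}$ edges of $E$, and $n'N=q|E|$.

\begin{lem}\label{lem:rank}
We have $R=DN+O(n^{j-1})$. Every $X\subseteq E$ satisfies $|X|=O(\rk(X)^{r/j})$.
\end{lem}

\begin{proof}
Fix an $s$-set $S$. By Lemma~\ref{lem:structure}(ii) and (iii), $E$ is spanned by the edges with fewer than $j$ vertices outside $S$, together with one $D$-sunflower inside $\sigma\cup S$ at each cell $\sigma$ disjoint from $S$. This gives the upper bound on $R$.

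Given an ordering of the vertices, the \emph{top} of an edge is the set of its last $j$ vertices. For each cell $\sigma$, choose a sunflower of at most $D$ edges with top $\sigma$. The union of these sunflowers is independent: add them in increasing order of the sum of the positions of the vertices of $\sigma$, and apply Lemma~\ref{lem:structure}(i). Every cell avoiding the first $Dr$ vertices can contribute $D$ edges, which gives the lower bound on $R$.

Suppose that exactly $v$ cells lie in edges of $X$. In a random ordering, each of them is the top of an edge of $X$ with probability at least $1/q$. So $\rk(X)\ge v/q$, and Theorem~\ref{thm:kk} finishes the proof.
\end{proof}

\begin{lem}\label{lem:corank}
Let $F\subseteq E$ and $y=|E\setminus F|/|E|$. Then $R-\rk(F)=O(yR)$. Moreover, for every $0<\xi<1$ there is $0<b<1$ such that $R-\rk(F)\le(1-b)yR$ whenever $y\le1-\xi$.
\end{lem}

\begin{proof}
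Let $w(\sigma)$ be the proportion of the edges containing $\sigma$ that are not in $F$, so that $\sum_\sigma w(\sigma)=yN$. Fix $0<\theta\le1/2$. Let $Z$ be the set of cells with $w(\sigma)>1-\theta$, and put $z=|Z|/N$. Then $z\le y/(1-\theta)$.

Choose $t=\ceil{\log n}$ disjoint random $(r-j)$-sets $\pi_1,\ldots,\pi_t$, with union $S$. Add to $F$ all missing edges with fewer than $j$ vertices outside $S$. Their expected number is $O(y|E|(t/n)^{r-j+1})=o(yN)$. Next, for every cell $\sigma$ disjoint from $S$ such that fewer than $D$ of the edges $\sigma\cup\pi_i$ lie in $F$, add $D$ of these edges. As in the previous proof, the resulting set spans $E$.

Let $\sigma\notin Z$, and condition on $\sigma\cap S=\emptyset$. Given the earlier choices, $\sigma\cup\pi_i\notin F$ has probability at most $(1+o(1))w(\sigma)\le\min\{2w(\sigma),1-\theta/2\}$. So edges are added for $\sigma$ with probability at most $2w(\sigma)t^D(1-\theta/2)^{t-D}=o(w(\sigma))$. Taking expectations,
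\begin{equation}\label{eq:corank}
R-\rk(F)\le DzN+o(yN).
\end{equation}
This proves the first assertion.

For the second, put $b'=1-(1-\xi/2)^{1/j}$ and $\theta=b'/(2q)$. Then $z\le1-\xi/2$, so $z^{r/j}\le(1-b')z$. Count the pairs $\sigma\subseteq\tau$ with $\sigma\in Z$ and $\tau\notin F$. By Theorem~\ref{thm:kk}, at most $(1+o(1))z^{r/j}|E|$ edges have all their $q$ cells in $Z$. Dividing by $|E|$, we get
\[
(1-\theta)qz\le(q-1)y+(1+o(1))(1-b')z .
\]
Hence $z\le y(q-1)/(q-1+b'/3)$, and the assertion follows from~\eqref{eq:corank}.
\end{proof}

For a set $Z$ of cells, let $\av(Z)$ be the set of edges in $E$ that contain no member of $Z$.

A collection $\cB$ of subsets of $[n]$, each of size at most $j$, is \emph{$\zeta$-sparse} if for every $\alpha\notin\cB$ with $|\alpha|<j$ there are at most $\zeta n$ vertices $v$ with $\alpha\cup\{v\}\in\cB$. A set $U'\supseteq U$ is a \emph{safe extension} of $U$ if every $\alpha\in\cB$ with $\alpha\subseteq U'$ satisfies $\alpha\cap U\in\cB$. All but at most $2^{|U|}\zeta n$ one-vertex extensions of $U$ are safe, and a safe extension of a safe extension is safe. Consequently,
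\begin{equation}\label{eq:safe}
\text{a random superset of $U$ of given bounded size is safe with probability $1-O(\zeta)$.}
\end{equation}
We associate the following objects with $\cB$.
\begin{itemize}
\item $E_1$ is the set of edges containing a member of $\cB$ of size less than $j$, and $E_0=E\setminus E_1$.
\item $F_0$ is the set of edges containing no member of $\cB$.
\item $Y$ is the set of cells in $\cB$ that have no proper subset in $\cB$.
\item For $\sigma\in Y$, $Q(\sigma)$ is the set of edges that contain $\sigma$ and no other member of $\cB$.
\end{itemize}

\begin{lem}\label{lem:sparse}
If $\cB$ is $\zeta$-sparse and $\zeta$ is small enough, then the following hold.
\begin{itemize}
\item[(i)] For $\sigma\in Y$, we have $|Q(\sigma)|\ge(1-O(\zeta))n'$, and $Q(\sigma)$ contains a $D$-sunflower at $\sigma$.
\item[(ii)] For $\sigma\in Y$, any such sunflower together with $F_0$ spans $Q(\sigma)$.
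\item[(iii)] There is a set $J$ of $D|Y|$ edges such that $F_0\cup J$ spans $E_0$, and $\rk(X\cup J)=\rk(X)+|J|$ for all $X\subseteq\av(Y)$.
\end{itemize}
In particular, a $\zeta$-sparse set $Z$ of cells satisfies $\rk(\av(Z))=R-D|Z|$.
\end{lem}

\begin{proof}
An edge that contains $\sigma$ and lies in a safe extension of $\sigma$ belongs to $Q(\sigma)$. So (i) follows from~\eqref{eq:safe}.

For (ii), let $J_\sigma\subseteq Q(\sigma)$ be a $D$-sunflower and let $\tau\in Q(\sigma)$. Let $U$ be the vertex set of these edges, and let $U\cup S$ be a safe extension by $s$ new vertices. Fix a $D$-sunflower $J'$ at $\sigma$ inside $\sigma\cup S$. Let $e\in J_\sigma\cup\{\tau\}$. An edge in $e\cup S$ with at most $j$ vertices outside $S$ either belongs to $F_0$ or lies inside $\sigma\cup S$. Also, the edges in $\sigma\cup S$ that do not contain $\sigma$ belong to $F_0$. By Lemma~\ref{lem:structure}(ii) and (iii), $F_0\cup J'$ spans $e$. Therefore
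\[
\rk(F_0\cup J_\sigma\cup\{\tau\})\le\rk(F_0)+D=\rk(F_0\cup J_\sigma),
\]
where the equality is Lemma~\ref{lem:structure}(i). This proves (ii).

For (iii), let $J$ be the union of one $D$-sunflower from each $Q(\sigma)$. Each edge of $J$ contains exactly one cell of $Y$, so the rank identity follows by repeated use of Lemma~\ref{lem:structure}(i). Let $\tau\in E_0$, and let $\tau\cup S$ be a safe extension by $s$ new vertices. Every member of $\cB$ inside $\tau$ is in $Y$. So every edge in $\tau\cup S$ with at most $j$ vertices outside $S$ lies in $F_0$ or in some $Q(\sigma)$. By (ii) and Lemma~\ref{lem:structure}(ii), $F_0\cup J$ spans $\tau$.

For the last statement, take $\cB=Z$. Then $E_0=E$, $Y=Z$ and $F_0=\av(Z)$.
\end{proof}

We come to the main deterministic statement. Write $\cl(X)$ for the set of edges of $E$ spanned by $X$. A \emph{star union} is the set of all edges of $E$ that contain a member of some non-empty collection of $(j-1)$-sets. In particular $E$ is a star union. A star union $E_1$ defined by $h$ sets satisfies
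\begin{equation}\label{eq:star}
|E_1|=\Omega(hnn').
\end{equation}

\begin{prop}\label{prop:main}
Given $0<\xi<1$ and $L\ge1$, there are constants $0<c<1$ and $\eps,d_0>0$ with the following property. Let $G\subseteq E$ have $m$ edges, put $p=m/|E|$ and $d=pn'=qm/N$, and suppose that $d\ge d_0$. Let $P$ be a set of cells and let $K=G\cap\av(P)$. Assume the following.
\begin{itemize}
\item[(a)] Every cell outside $P$ has degree at least $0.9d$ in $K$. Every $(j-1)$-set lies in at most $\eps dn$ edges of $G\setminus K$.
\item[(b)] Every $(j+1)$-set lies in at most $L+d/\sqrt n$ edges of $G$.
\item[(c)] Let $\rho$ be a vertex set with $|\rho|<j$. Let $W'\subseteq W$ be sets of cells containing $\rho$, where $W$ consists of a proportion $x\le1/6$ of all such cells. Then at most $L(d\sqrt x\,|W'|+|W|)$ edges of $G$ contain some $\sigma\in W'$ and $\sigma'\in W$ with $\sigma\cap\sigma'=\rho$.
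\item[(d)] For every star union $E_1$ and every $X\subseteq G$, the set $F=\cl(X\cup(E\setminus E_1))$ satisfies $|G\setminus F|\ge p|E\setminus F|-\eps p|E_1|$.
\end{itemize}
Then every $X\subseteq K$ with $|X|\ge\xi m$ satisfies
\begin{equation}\label{eq:main}
|K\setminus X|\ge(1+c)\frac mR\big(R-D|P|-\rk(X)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $b$ be given by Lemma~\ref{lem:corank} for $\xi/2$, and put $c=b/2$. We choose $\eta$ small in terms of $M$ and $L$, then $\eps$ small, and then $d_0$ large.

Let $F=\cl(X)$. Condition (d) with $E_1=E$ gives $|F|\ge(\xi-\eps)|E|\ge\xi|E|/2$. For a set $\alpha$ of at most $j$ vertices, let $w(\alpha)$ be the proportion of the edges containing $\alpha$ that are not in $F$. Put $\eta_i=\eta^{2(j-i)+1}$, and call $\alpha$ \emph{bad} if $w(\alpha)\ge\eta_{|\alpha|}$. Since $w(\alpha)$ is the average of $w$ over the supersets of $\alpha$ of any given size, the collection $\cB$ of bad sets is $\eta^2$-sparse. Let $E_0,E_1,F_0,Y$ and $Q(\sigma)$ be the associated objects, and let $J$ be as in Lemma~\ref{lem:sparse}(iii).

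\begin{claim}\label{cl:one}
We have $F_0\subseteq F$. For every $\sigma\in Y$, at most $0.01d$ edges of $G$ lie in $F\cap Q(\sigma)$.
\end{claim}

Let $\tau\in F_0$, and let $S$ be a random $s$-set disjoint from $\tau$. No subset of $\tau$ is bad. So each of the at most $2^{r+s}$ edges in $\tau\cup S$ with at most $j$ vertices outside $S$ is missing from $F$ with probability at most $2\eta$. For some $S$ none is missing, and then $\tau\in F$ by Lemma~\ref{lem:structure}(ii).

If $F\cap Q(\sigma)$ contained a $D$-sunflower, Lemma~\ref{lem:sparse} would give $Q(\sigma)\subseteq F$. Then $w(\sigma)=O(\eta^2)$, although $w(\sigma)\ge\eta$. Considering a maximal sunflower, we find at most $Dr$ vertices outside $\sigma$ that meet all edges of $F\cap Q(\sigma)$. Condition (b) now proves Claim~\ref{cl:one}.

\medskip
Define $F^*=\cl\big((X\cap\av(Y))\cup E_0\big)$. This set is spanned by $F\cup J$. So, with $Y'=Y\setminus P$,
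\begin{equation}\label{eq:split}
R-D|P|-\rk(X)\le R-\rk(F^*)+D|Y'|.
\end{equation}
If $\emptyset$ is bad, then $E_0$ and $Y$ are empty and $F^*=F$. Otherwise $|F^*|\ge|F_0|\ge|E|/2$ by~\eqref{eq:safe}. In both cases Lemma~\ref{lem:corank} gives
\begin{equation}\label{eq:gain}
\frac mR\big(R-\rk(F^*)\big)\le(1-b)\,p|E\setminus F^*| .
\end{equation}

\begin{claim}\label{cl:two}
$|E\setminus F^*|\ge2^{-r-1}\eta_0|E_1|$.
\end{claim}

Let $X_0=(X\cap\av(Y))\cup F_0$, a subset of $F\cap\av(Y)$. An edge $\tau\in F^*\cap\av(Y)$ is spanned by $X_0\cup J$. Applying the rank identity in Lemma~\ref{lem:sparse}(iii) to $X_0$ and to $X_0\cup\{\tau\}$, we see that $X_0$ spans $\tau$. Thus $\av(Y)\setminus F$ is disjoint from $F^*$.

Let $\rho$ be a minimal bad set of size $i<j$, and let $\tau$ be a random edge containing $\rho$. If $i=0$, then $Y$ is empty. Otherwise, a cell of $Y$ meets $\rho$ in a proper subset $\alpha$, which is not bad. Among the cells containing $\alpha$, the bad ones form a proportion at most $\eta_{i-1}/\eta=\eta\eta_i$. So $\tau$ contains a cell of $Y$ with probability at most $2q\eta\eta_i\le\eta_i/2$. On the other hand, $\tau\notin F$ with probability at least $\eta_i$. Hence $\tau\notin F^*$ with probability at least $\eta_0/2$. Every edge of $E_1$ contains between $1$ and $2^r$ such sets $\rho$, and Claim~\ref{cl:two} follows.

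\medskip
Call an edge of $K$ \emph{shared} if it contains a cell of $Y'$ and another bad set. Let $g$ be the number of shared edges.

\begin{claim}\label{cl:three}
$(q+1)g\le0.09d|Y'|+O(Lp|E_1|/d)$.
\end{claim}

Let $W$ consist of $Y'$ and all cells that have a bad proper subset. Every edge containing a cell of the latter kind is in $E_1$, so $|W|\le|Y'|+q|E_1|/n'=|Y'|+qp|E_1|/d$. A shared edge contains distinct cells $\sigma\in Y'$ and $\sigma'\in W$. The set $\rho=\sigma\cap\sigma'$ has no bad subset, so no cell of $W$ is a safe extension of $\rho$. By~\eqref{eq:safe}, the cells of $W$ form a proportion $O(\eta^2)$ of the cells containing $\rho$. Apply (c) to the members of $Y'$ and $W$ that contain $\rho$, and sum over $\rho$. This gives $g\le2^jL\big(O(\eta)d|Y'|+|W|\big)$, which proves Claim~\ref{cl:three}.

\medskip
We now count the edges of $K\setminus X$. The sets $Q(\sigma)$ are disjoint subsets of $E_0$. By (a) and Claim~\ref{cl:one},
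\[
|(K\setminus X)\cap E_0|\ge0.89d|Y'|-qg .
\]
Next, $K\setminus F^*\subseteq E_1$. An edge of $X\setminus F^*$ lies in $E_1$ and contains a cell of $Y'$, so it is shared. By (a) and~\eqref{eq:star}, only $O(\eps p|E_1|)$ edges of $G\setminus K$ lie in $E_1$. So (d) gives
\[
|(K\setminus X)\cap E_1|\ge p|E\setminus F^*|-O(\eps p|E_1|)-g ,
\]
which is trivially true also when $E_1=\emptyset$. Add the two inequalities and use Claim~\ref{cl:three}. By Claim~\ref{cl:two}, the error terms involving $E_1$ total at most $(b/2)p|E\setminus F^*|$. Hence
\[
|K\setminus X|\ge0.8d|Y'|+(1-b/2)\,p|E\setminus F^*| .
\]
Finally, $1-b/2\ge(1+c)(1-b)$. Also $(1+c)Dm/R\le0.8d$, because $c<1/2$, $Dm/R\sim d/q$ and $q\ge2$. So~\eqref{eq:main} follows from~\eqref{eq:split} and~\eqref{eq:gain}.
\end{proof}

\section{Properties of $\sG^r(n,p)$}\label{sec:random}

Given $m$, put $p=m/|E|$ and $d=pn'$. In the first three subsections, $G=\sG^r(n,p)$ contains each edge independently with probability $p$, and $d$ is at least a sufficiently large constant $d_0$. An event is \emph{very likely} if it has probability $1-O(n^{-3r})$, uniformly in $m$. Since $\pr(|G|=m)\ge1/(|E|+1)$, a very likely property a.a.s.\ holds for all $G_m$ with $d\ge d_0$ simultaneously.

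For a binomial variable $B$ with mean at most $\mu$, we use the standard bounds
\[
\pr(B\ge t)\le(e\mu/t)^t,\qquad \pr(B\le{\bf E}B-t)\le e^{-t^2/(2\mu)},\qquad \pr(B\ge2\mu)\le e^{-\mu/3}.
\]

\subsection{Local sparsity}

\begin{lem}\label{lem:local}
There is a constant $L=L(r)$ such that the following are very likely.
\begin{itemize}
\item[(i)] Conditions (b) and (c) of Proposition~\ref{prop:main} hold.
\item[(ii)] If $d\le1000r\log n$, then the edges containing any given cell form a sunflower after at most $L$ of them are deleted.
\item[(iii)] Every set $Z$ of at most $N/(4q)$ cells has $e_G(Z)\le m/2$.
\end{itemize}
\end{lem}

\begin{proof}
We take $L$ large and even. A $(j+1)$-set lies in $O(d/n)$ edges in expectation, so it violates (b) with probability at most $n^{-L/3}$.

In (c), the expected number of edges counted is $O(dx|W'|)$. So given $\rho,W',W$ violate (c) with probability at most $x^{L|W|/2}$. Let $u\ge n/2$ be the number of cells containing $\rho$, and let $v=|W|=xu$. There are at most $(2e/x)^v\le x^{-2v}$ choices of $W'\subseteq W$. The function $(v/u)^v$ decreases for $1\le v\le u/e$. So the sum over $v$ is at most $u^{3-L/2}$, which suffices for a union bound over $\rho$.

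For (ii), say that two edges containing $\sigma$ \emph{overlap} if they meet outside $\sigma$. The expected number of overlapping pairs at $\sigma$ is $O(d^2/n)$. So $L/2$ disjoint such pairs exist with probability at most $(O(d^2/n))^{L/2}$. If they do not exist, delete the edges of a maximal collection of disjoint pairs.

For (iii), $e_G(Z)$ has mean at most $d|Z|\le m/4$. The failure probability is at most $2^Ne^{-m/12}$, and $m=dN/q$.
\end{proof}

\subsection{Closed sets}

\begin{lem}\label{lem:closed}
For every non-trivial family $M$ and every $\eps>0$, condition (d) of Proposition~\ref{prop:main} is very likely if $d_0$ is large enough.
\end{lem}

\begin{proof}
Fix a star union $E_1$ defined by $h$ sets. Let $E_0=E\setminus E_1$ and $\mu=p|E_1|$. By~\eqref{eq:star}, $\mu=\Omega(hdn)$. By Lemma~\ref{lem:corank}, $R-\rk(E_0)\le t$, where $t=C\mu/d$ for a constant $C$. So for every $X\subseteq G$ there is $B\subseteq G\cap E_1$ with $|B|\le t$ and $\cl(B\cup E_0)=\cl(X\cup E_0)$.

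Fix $B\subseteq E_1$ and let $F=\cl(B\cup E_0)$. The event $B\subseteq G$ is independent of $G\setminus F$, and $E\setminus F\subseteq E_1$. So the probability that $B\subseteq G$ and $F$ violates (d) is at most $p^{|B|}e^{-\eps^2\mu/2}$. Also
\[
\sum_{|B|\le t}p^{|B|}\le\sum_{i\le t}\frac{\mu^i}{i!}\le\Big(\frac{e\mu}t\Big)^t=\exp\Big(O\Big(\frac{\mu\log d}d\Big)\Big)\le e^{\eps^2\mu/4}.
\]
There are at most $n^{rh}$ choices of the $h$ sets, so the total failure probability is $e^{-\Omega(n)}$.
\end{proof}

\begin{lem}\label{lem:small}
For every non-trivial family $M$ there is $0<\xi<1/4$ such that, very likely, every $X\subseteq G$ with $|X|\le\xi m$ satisfies $\rk(X)\ge2R|X|/m$.
\end{lem}

\begin{proof}
Put $\kappa=m/(4R)=\Theta(d)$. A violating set $X$ has rank $t$ with $1\le t\le2\xi R$, and $|X|>2\kappa t$. So $G$ contains a set $B$ of $t$ edges whose closure contains at least $\kappa t$ further edges of $G$. Let $x=t/R$. By Lemma~\ref{lem:rank}, $p|\cl(B)|=O(mx^{r/j})=O(\kappa tx^{1/j})$. For $\xi$ small and $d_0$ large, the expected number of such sets $B$ is therefore at most
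\[
\Big(\frac{em}t\Big)^tx^{\kappa t/(2j)}=\Big(\frac{4e\kappa}x\Big)^tx^{\kappa t/(2j)}\le x^{\kappa t/(4j)}\le R^{-\kappa/(4j)} .
\]
Now sum over $t$.
\end{proof}

\subsection{The core}

Starting from $G$, repeatedly choose a remaining cell of degree less than $0.9d$, and remove it together with all edges containing it. Let $P$ be the set of all removed cells. We call $K=G\cap\av(P)$ the \emph{core}. Put $\gamma=d^{-3}$.

\begin{lem}\label{lem:core}
Very likely the following hold. If $d>1000r\log n$, then $P=\emptyset$. In all cases, every $(j-1)$-set lies in at most $\gamma n$ cells of $P$ and in at most $\gamma dn$ edges of $G\setminus K$. Consequently $|P|\le2\gamma N$ and $|G\setminus K|\le2\gamma qm$.
\end{lem}

\begin{proof}
A cell has degree less than $0.9d$ with probability at most $e^{-d/200}$, which gives the first assertion. So assume $d\le1000r\log n$.

Say that a cell is \emph{near} a $(j-1)$-set $\rho$ if it contains $\rho$, or lies in an edge of $G$ containing $\rho$. Each removal deletes fewer than $d$ edges. So it suffices to show that at most $\gamma n$ cells of $P$ are near each $\rho$.

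Suppose not. Stop the procedure as soon as more than $\gamma n$ removed cells are near some $\rho$. Join two cells removed so far if they lie in a common edge of $G$. Let $Z$ be the union of the components that contain a cell near $\rho$, and let $u=|Z|>\gamma n$. Every edge of $G$ containing a cell of $Z$ was deleted at the removal of a cell of $Z$. Hence $e_G(Z)<0.9du$. Also $Z$ is $2\gamma$-sparse. By~\eqref{eq:safe}, at least $0.99n'u$ edges of $E$ contain a cell of $Z$.

We encode $Z$ by a search. Begin with a queue of all cells containing $\rho$. For each cell in the queue in turn, go through the edges of $G$ containing it. If such an edge contains members of $Z$ not yet in the queue, record the edge and append those members. The search reaches all of $Z$ and records at most $u$ edges. It is described by the following data:
\begin{itemize}
\item the members of $Z$ containing $\rho$;
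\item the number of edges recorded at each of the at most $n+u$ positions of the queue;
\item for each recorded edge, the edge itself ($n'$ choices) and its appended cells (at most $2^q$ choices).
\end{itemize}
Each of the first two items has at most $\binom{n+2u}u$ possibilities. As $n\le d^3u$, the expected number of descriptions whose recorded edges lie in $G$ is at most
\[
\binom{n+2u}u^2(2^qd)^u\le(O(d^7))^u .
\]
For each relevant description, at least $0.98n'u$ unrecorded edges of $E$ contain a cell of $Z$. Fewer than $0.9du$ of these lie in $G$ with probability at most $e^{-du/400}$. The product of the two bounds is at most $e^{-u}$. Summing over $\rho$ and over $u>\gamma n\ge n/\log^4n$ completes the proof.
\end{proof}

\subsection{Minimum degree and low cells}

The function $\phi(y)=1-y+y\log y$ decreases from $1$ to $0$ on $[0,1]$. Let $a(x)=0$ for $0\le x\le1$, and $a(x)=x\phi^{-1}(1/x)$ for $x\ge1$. Then $a$ is continuous and non-decreasing, and $a(x)<x$ for $x>0$.

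A cell is \emph{low} in $G_m$ if its degree is at most $\delta(G_m)+\sqrt{\log n}$. Two cells are \emph{adjacent} if they lie in a common edge of $G_m$.

\begin{lem}\label{lem:degree}
A.a.s.\ the following hold for all $m$ with $d\le1000r\log n$, where $x=d/\log N$.
\begin{itemize}
\item[(i)] $\delta(G_m)=(a(x)+o(1))\log N$, uniformly in $m$. If $x\le1/2$, then $\delta(G_m)=0$.
\item[(ii)] If $\delta(G_m)\ge1$, then the edges containing a low cell form a sunflower, and no two low cells are adjacent or are adjacent to a common cell.
\end{itemize}
\end{lem}

\begin{proof}
Generate the process from independent uniform labels in $[0,1]$ on the edges. Let $G(x)$ consist of the edges with label at most $x\log N/n'$. For fixed $x>0$, its average degree is a.a.s.\ $(x+o(1))\log N$. Put $I(x,y)=x\phi(y/x)$. For fixed $0\le y<x$, Stirling's formula gives
\[
\pr\big(\bin(n',x\log N/n')\le y\log N\big)=N^{-I(x,y)+o(1)},
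\]
and this remains true if $o(n')$ trials are omitted. Two cells lie together in only $O(n'/n)$ edges of $E$, and all of these are absent with probability $1-o(1)$. So the probability that both have degree at most $y\log N$ is at most $1+o(1)$ times the product of the individual probabilities. The first and second moment methods now give $\delta(G(x))=(a(x)+o(1))\log N$ a.a.s., and $\delta(G(x))=0$ a.a.s.\ if $x<1$. Monotonicity and a fine finite grid of values of $x$ give (i).

For (ii), put $\theta=1/(4r)$. It suffices to consider $G(x')$ with $1-\theta/2\le x'\le2000r$. On this interval $I(x,a(x))=\min\{x,1\}\ge1-\theta/2$. By uniform continuity there is $\beta>0$ such that $y(x)=a(x+\beta)+\beta$ satisfies $y(x)<x$ and $I(x,y(x))\ge1-\theta$ throughout. Cover the range by finitely many intervals $[x,x+\beta]$. A.a.s.\ every cell that is low at some time in $[x,x+\beta]$ has degree at most $y(x)\log N$ in $G(x)$.

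The expected number of such cells with two overlapping edges in $G(x+\beta)$ is at most $N^{\theta+o(1)}/n=o(1)$. The expected number of pairs of such cells at distance at most two in $G(x+\beta)$ is at most
\[
O(N\log^2n)\cdot N^{-2(1-\theta)+o(1)}=o(1).
\]
In both estimates we omit from the degrees the specified edges, and in the second also the edges containing both cells.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first fix the constants for the rest of the paper. Add the $j$-transversal family to $\cM$; it has level $j$, dimension $1$ and rank $N$. Take $L$ from Lemma~\ref{lem:local}, and let $\xi$ satisfy Lemma~\ref{lem:small} for all members of $\cM$. Let $c$ and $\eps$ be the smallest constants given by Proposition~\ref{prop:main} for these families, with $\xi/2$ in place of $\xi$. Finally, take $d_0$ large.

We assume that the process satisfies the conclusions of Section~\ref{sec:random}. In particular, when $d\ge d_0$, Proposition~\ref{prop:main} applies to $G=G_m$ and its core $K$. Every $Z\subseteq P$ is $\gamma$-sparse. So, writing $\rk_i$ for the rank function of $M_i$, Lemma~\ref{lem:sparse} gives
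\begin{equation}\label{eq:av}
\rk_i(\av(Z))=R_i-D_i|Z|\qquad(Z\subseteq P).
\end{equation}
Given a list, let $f$ be as in Theorem~\ref{thm:union}, and let $H$ be an inclusion-minimal set minimising $f$.

\begin{lem}\label{lem:minimiser}
Suppose that $d\ge d_0$ and $\cR<(1+c)m$. Then $H=\emptyset$ or $H\supseteq K$.
\end{lem}

\begin{proof}
Suppose that $0<|H|\le\xi m$. Then $\cR\ge f(G)\ge f(H)\ge m/2$. By Lemma~\ref{lem:small}, $\sum_i\rk_i(H)\ge2\cR|H|/m\ge|H|$. So $f(H)\ge f(\emptyset)$, contrary to minimality.

Suppose that $|H|>\xi m$, and let $X=H\cap K$. By Lemma~\ref{lem:core}, $|X|\ge\xi m/2$. We use, in turn, $f(H)\le f(H\cup K)$, submodularity with~\eqref{eq:av}, and~\eqref{eq:main}:
\[
|K\setminus X|\le\sum_i\big(\rk_i(H\cup K)-\rk_i(H)\big)\le\sum_i\big(R_i-D_i|P|-\rk_i(X)\big)\le\frac{\cR}{(1+c)m}\,|K\setminus X| .
\]
Hence $X=K$.
\end{proof}

It remains to deal with the cells of $P$. Given an ordering of $P$, say that an edge \emph{belongs to} $\sigma\in P$ if $\sigma$ is the last cell of $P$ that it contains. Suppose that $H\supseteq K$, and that for each $\sigma\in P$ we have a sunflower $J_\sigma\subseteq H$ at $\sigma$ whose edges belong to $\sigma$. Taking $X=K$ in~\eqref{eq:main} gives $\rk_i(K)\ge R_i-D_i|P|$. Adding the sunflowers in order and using Lemma~\ref{lem:structure}(i), we obtain
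\begin{equation}\label{eq:build}
\rk_i(H)\ge R_i-D_i|P|+\sum_{\sigma\in P}\min\{D_i,|J_\sigma|\}.
\end{equation}

\begin{lem}\label{lem:order}
Suppose that $d\ge d_0$, and let $L'=2^{j+1}qL$.
\begin{itemize}
\item[(i)] There is an ordering of $P$ in which, for each $\sigma\in P$, all but at most $L'$ of the edges of $G$ containing $\sigma$ belong to $\sigma$.
\item[(ii)] If $\delta(G)\ge1$, there is an ordering of $P$ in which each $\sigma\in P$ has a $\delta(G)$-sunflower of edges of $G$ that belong to $\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $P\ne\emptyset$, and hence that $d\le1000r\log n$. Let $\emptyset\ne Z\subseteq P$. For $\sigma\in Z$, let $u(\sigma)$ count the edges of $G$ that contain $\sigma$ and another cell of $Z$. For every $\rho$ with $|\rho|<j$, the cells of $Z$ form a proportion at most $2\gamma$ of the cells containing $\rho$. Since $d\sqrt{2\gamma}\le1$, summing condition (c) over $\rho$ gives
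\begin{equation}\label{eq:degenerate}
\sum_{\sigma\in Z}u(\sigma)\le L'|Z| .
\end{equation}
So some $\sigma\in Z$ has $u(\sigma)\le L'$. Starting with $Z=P$, place such a cell first, delete it from $Z$, and repeat. This proves (i).

For (ii), it similarly suffices to find $\sigma\in Z$ with a $\delta(G)$-sunflower whose edges contain no other cell of $Z$. Suppose that there is none. By Lemma~\ref{lem:local}(ii), every cell of $Z$ that is not low has $u(\sigma)>\sqrt{\log n}-L>3L'$. By~\eqref{eq:degenerate}, there are at most $|Z|/3$ such cells. By Lemma~\ref{lem:degree}(ii), every low cell of $Z$ has $u(\sigma)\ge1$, so it is adjacent to another cell of $Z$. By the same lemma these neighbours are not low, and distinct low cells have distinct neighbours. So $Z$ also has at most $|Z|/3$ low cells, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:structure}(i), the edges not containing a given cell have rank at most $R_i-D_i$ in $M_i$. So every base of $M_i$ has minimum degree at least $D_i$, and the two conditions are necessary.

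Suppose that $\delta(G)\ge\ell$ and $m\ge\cR$. By Lemma~\ref{lem:degree}(i), $d\ge\frac12\log N\ge d_0$. By Theorem~\ref{thm:union}, it suffices to show that $f(H)\ge\cR$. If $H=\emptyset$, then $f(H)=m\ge\cR$. Otherwise $H\supseteq K$, by Lemma~\ref{lem:minimiser}.

Order $P$ as in Lemma~\ref{lem:order}(ii). For each $\sigma\in P$, take an $\ell$-sunflower of edges of $G$ belonging to $\sigma$, and let $J_\sigma$ be its intersection with $H$. These sunflowers are disjoint, so $|G\setminus H|\ge\sum_\sigma(\ell-|J_\sigma|)$. Since $|J_\sigma|\le\ell$, we have $\sum_i\min\{D_i,|J_\sigma|\}\ge|J_\sigma|$. Thus~\eqref{eq:build} gives
\[
f(H)\ge\sum_{\sigma\in P}(\ell-|J_\sigma|)+\cR-\ell|P|+\sum_{\sigma\in P}|J_\sigma|=\cR .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:cases}}\label{sec:cases}

Here $\eps$ denotes the constant in the statement of the theorem. By Theorem~\ref{thm:main}, we need only compare $\delta(G_m)$ with $Dm/R\sim d/q$. The ratio $a(x)/x$ vanishes for $x\le1$ and is strictly increasing for $x\ge1$. It equals $1/q$ at
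\[
x^*=\frac1{\phi(1/q)}=\frac q{q-1-\log q},
\]
and $d=x^*\log N$ corresponds to $m=m^*$.

Lemma~\ref{lem:degree}(i) therefore gives a constant $\beta>0$ with the following properties. If $m\le(1-\eps)m^*$, then $\delta(G_m)\le(1/q-\beta)d$. If $m\ge(1+\eps)m^*$ and $d\le1000r\log n$, then $\delta(G_m)\ge(1/q+\beta)d$. For larger $d$, Lemma~\ref{lem:core} gives $\delta(G_m)\ge0.9d$. Both parts follow. \qed

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

We first treat the case
\begin{equation}\label{eq:range}
\cR\le(1+c/2)m .
\end{equation}
Since $\cR\sim\ell N$, we then have $\ell\le(1+c)m/N\le d$. So $d\ge k\ge d_0$ if $k_0$ is large. Write $G=G_m$ and $\Delta=\Delta_\ell(G)$.

\begin{claim}\label{cl:four}
$\Delta=\max\{\ell|Z|-e_G(Z):Z\subseteq P\}$. In particular, $\Delta\le2\gamma\ell N$.
\end{claim}

Since $|P|\le2\gamma N$, every subset of $P$ is allowed in the definition of $\Delta$. Conversely, let $|Z|\le N/(4q)$ and put $X=K\cap\av(Z)$. By Lemmas~\ref{lem:local}(iii) and~\ref{lem:core}, $|X|\ge\xi m/2$. In the $j$-transversal family, $X$ has rank at most $N-|Z\cup P|$. So~\eqref{eq:main} for that family gives
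\[
|K\setminus X|\ge(1+c)\frac mN|Z\setminus P|\ge\ell|Z\setminus P| .
\]
Hence $e_G(Z)\ge e_G(Z\cap P)+\ell|Z\setminus P|$, and we may replace $Z$ by $Z\cap P$. This proves Claim~\ref{cl:four}.

\medskip
For $Z\subseteq P$, equation~\eqref{eq:av} gives $f(G\cap\av(Z))\le e_G(Z)+\cR-\ell|Z|$. Also $f(\emptyset)=m$. So $f(H)\le\min\{m,\cR-\Delta\}$.

For the reverse inequality we may assume that $H\supseteq K$, by Lemma~\ref{lem:minimiser}. Let $Z$ be the set of cells of degree zero in $H$; then $Z\subseteq P$. Every other cell has degree greater than $k$ in $H$. Indeed, deleting its edges from $H$ lowers each of the $k$ ranks by Lemma~\ref{lem:structure}(i), and $H$ is a minimal minimiser.

Order $P$ as in Lemma~\ref{lem:order}(i). By Lemma~\ref{lem:local}(ii), each $\sigma\in P\setminus Z$ has a sunflower of at least $k-L'-L$ edges of $H$ that belong to $\sigma$. For large $k_0$ this exceeds every $D_i$. So~\eqref{eq:build} gives $\rk_i(H)\ge R_i-D_i|Z|$, and
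\[
f(H)\ge e_G(Z)+\cR-\ell|Z|\ge\cR-\Delta .
\]
By Theorem~\ref{thm:union}, this proves the theorem under~\eqref{eq:range}.

Now suppose that $\cR>(1+c/2)m$. Call a list \emph{sufficient at} $m$ if $G_m$ can be covered by independent sets, one from each of its members, and $m\le\cR-\Delta_\ell(G_m)$. We must show that our list is sufficient at $m$. Sufficiency is preserved when $m$ decreases, because deleting an edge increases $\Delta_\ell$ by at most one. It is also preserved when a family is appended, because $\Delta_\ell$ then grows by at most $DN/(4q)\le R$.

If $\cR\le|E|$, let $m'=\ceil{\cR/(1+c/2)}$. Then $m\le m'\le|E|$, and~\eqref{eq:range} holds at $m'$. By Claim~\ref{cl:four}, $\Delta_\ell(G_{m'})\le3d_0^{-3}\cR\le\cR-m'$. So the list is sufficient at $m'$, by the case already proved.

If $\cR>|E|$, take the shortest initial part of the list whose ranks sum to at least $|E|$. Each $R_i$ is $o(|E|)$, so this part has at least $k_0$ members and satisfies~\eqref{eq:range} at $m'=|E|$. There $P=\emptyset$ and $\Delta=0$, so it is sufficient at $m'$. In both cases our list is sufficient at $m$. \qed

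\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Take $C\ge\max\{k_0,4/c\}$. At least $k$ independent sets are needed. By Theorem~\ref{thm:rank}, $k$ of them suffice exactly when $m+\Delta_{kD}(G_m)\le kR$.

The lists of $k$ and of $k+1$ copies of $M$ both satisfy~\eqref{eq:range}. For the second list, Claim~\ref{cl:four} and $\ell\le d$ give $\Delta\le2N/d^2\le R$. So $k+1$ independent sets always suffice.

Finally, suppose that $\delta(G_m)\ge kD$. Lemma~\ref{lem:order}(ii) gives $e_{G_m}(Z)\ge kD|Z|$ for all $Z\subseteq P$. Hence $\Delta_{kD}(G_m)=0$ by Claim~\ref{cl:four}.
\end{proof}

\end{document}
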